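\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Extremal types for the limit sets of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit set of a scaled sample cloud links the main descriptions of asymptotic independence. In general, however, it need not exist, its shape is almost arbitrary, and the descriptions do not determine one another. We show that the serial extremes of Markov processes in continuous time are far more rigid. For a stochastically monotone process, the joint tail exponents at all lags and in all dimensions are generated by one convex function. If the process is also reversible, existence of the Ledford--Tawn coefficients $\eta(t)$ forces existence of all these exponents and determines them. It also determines the conditional extremes slope $\alpha(t)$, and the sharp inequality $\eta(t)\ge\{1+\alpha(t)^{1/2}\}/2$ holds. For an arbitrary one-dimensional diffusion, existence of $\eta(t)\in(1/2,1)$ at all lags implies existence of convex limit sets in every dimension and, after a change of marginal scale, a Gaussian conditional limit. We classify these limit sets and show that every member of the class occurs.
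\end{abstract}

\section{Introduction}

Extrapolation in extreme value theory rests on the fact that very different distributions share a small family of limits. When the components of a random vector are asymptotically independent, the classical limit says little about joint extremes, and several finer descriptions are used instead. The residual tail dependence coefficient $\eta$ of Ledford and Tawn (1996) gives the decay of the joint survivor function along the diagonal. Wadsworth and Tawn (2013) and Simpson et al.\ (2020) let the components grow at different rates. The conditional extremes model (Heffernan and Tawn, 2004; Heffernan and Resnick, 2007) describes the remaining components when one of them is large.

A geometric description is provided by the limit set of the scaled sample cloud (Davis et al., 1988; Kinoshita and Resnick, 1991). Building on Nolde (2014), Nolde and Wadsworth (2022) showed how to read the coefficients of all the above representations from its shape, and the limit set has since become a basis for inference (Wadsworth and Campbell, 2024). Nolde and Wadsworth close with two issues: the limit set may fail to exist, and links between the representations that do not pass through it remain to be found. A third is the absence of an extremal types theorem, since essentially any compact star-shaped set is a limit set. In particular, for a general distribution $\eta$ says little about the other representations, and stronger conclusions must come from structural assumptions.

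The basic structural assumption for serial dependence is the Markov property. Conditional limits for Markov chains have been derived from convergence assumptions on the transition kernel (Smith, 1992; Kulik and Soulier, 2015; Papastathopoulos et al., 2017). Closest to the present work, Papastathopoulos and Wadsworth (2026) assume that a gauge function exists and decomposes along a graph, and show how the conditional extremes coefficients propagate. In these settings the one-step dependence is a free input. For diffusions there is a well-developed theory of maxima (Davis, 1982; Borkovec and Kl\"uppelberg, 1998), which does not describe joint tails at fixed lags.

In this paper we address all three issues for Markov processes in continuous time. Under stochastic monotonicity, we prove that the joint survivor exponents are generated by the flow of a single convex function (Theorem~\ref{th:types}). For reversible processes we prove a Tauberian theorem: if the coefficient $\eta(t)$ of $(X_0,X_t)$, the diagnostic of Ledford and Tawn (2003), exists at every lag, then all the exponents exist and are determined by it (Theorem~\ref{th:eta}). In particular, the conditional extremes slope satisfies
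\[
\alpha(t)=\lim_{s\to\infty}\{2\eta(s)-1\}^{2t/s},\qquad \eta(t)\ge\frac{1+\alpha(t)^{1/2}}{2}.
\]
No limit set is assumed in these relations. The second says that the Gaussian copula has the weakest joint extremes compatible with a given slope. For diffusions, with no smoothness assumption on the coefficients, the usual order of implication is reversed: $\eta$ yields the limit set (Theorem~\ref{th:diff}) and a conditional limit law (Theorem~\ref{th:ce}). The limit sets so obtained are in one-to-one correspondence with an explicit class of spectral data (Theorem~\ref{th:real}).

Section~\ref{sec:back} gives definitions and some preparatory lemmas. The main results are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:ex} contains examples, which also show that monotonicity and reversibility cannot be dropped, and Section~\ref{sec:disc} concludes.

\section{Background and definitions}\label{sec:back}

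\subsection{Representations for extremes}\label{sec:rep}

We write $a_u\doteq b_u$ if $\log(a_u/b_u)=o(u)$ as $u\to\infty$. The letter $C$ denotes a constant that does not depend on $u$. For a random vector $\bm X$ with standard exponential margins, the \emph{joint survivor exponent} is
\[
\kappa(\bm x)=-\lim_{u\to\infty}u^{-1}\log\PP(\bm X>u\bm x),\qquad \bm x>\bm 0,
\]
when the limit exists. Its restriction to the simplex is the function $\lambda$ of Wadsworth and Tawn (2013), and $\eta=1/\kappa(\bm 1)$. Existence of these limits is weaker than the regular variation usually assumed.

The cloud of $n$ independent copies of $\bm X/\log n$ converges in probability, in the Hausdorff distance, onto a compact \emph{limit set} $G$ if and only if $n\PP(\bm X/\log n\in B)$ tends to $0$ for every closed $B$ disjoint from $G$, and to $\infty$ for every open $B$ meeting $G$ (Balkema et al., 2010). We use two immediate consequences; see also de Valk (2016). First, taking orthants for $B$ shows that $\kappa$ exists whenever $G$ does. Second, suppose that $\bm X/u$ satisfies a large deviation principle with speed $u$ and a continuous $1$-homogeneous rate function $g\ge\max_i x_i$. Then $G=\{g\le1\}$ is the limit set, and $g$ is its \emph{gauge function}.

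For the pair $(X_0,X_t)$ from a stationary process we write $\kappa_t(x,y)$ and $\eta(t)$, and we put
\[
\alpha(t)=\sup\{y>0:\kappa_t(1,y)=1\},\qquad \sup\emptyset=0.
\]
The conditional extremes model assumes that, given $X_0=u$, the variable $\{X_t-a(u)\}/b(u)$ has a non-degenerate limit law. When a gauge function exists, $\alpha(t)$ is the largest root of $g(1,y)=1$. This is the geometric slope that Nolde and Wadsworth (2022) associate with $\lim a(u)/u$. Whenever the model holds with $b(u)=o(u)$, we have $\lim a(u)/u\le\alpha(t)$.

\subsection{Markov processes and flows}

Throughout, $(X_t)_{t\in\mathbb R}$ is a stationary Markov process on the half-line, continuous in probability, with marginal law $\pi(dx)=e^{-x}dx$. Its semigroup is $P_t$, and $\PP_x$, $\EE_x$ refer to the process started at $x$. We call $X$ \emph{monotone} if both $P_t$ and the semigroup of the time-reversed process preserve non-decreasing functions. Then $\PP(X_t>y\mid X_0>x)$ is non-decreasing in $x$, and $\PP(X_0>x\mid X_t>y)$ is non-decreasing in $y$. We call $X$ \emph{reversible} if $P_t$ is self-adjoint on $L^2(\pi)$.

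A \emph{mechanism} is a convex function $h:(0,1)\to(-\infty,0]$, or the function $h\equiv-\infty$. Its \emph{flow} $F_t:[0,1)\to[0,1)$ solves
\begin{equation}\label{eq:flow}
\partial_tF_t(p)=h\{F_t(p)\},\qquad F_0(p)=p,
\end{equation}
until it reaches $0$, where it stays. If $h\equiv-\infty$, then $F_t\equiv0$ for $t>0$. A finite mechanism is either identically zero or strictly negative, and in the latter case $F_t'(p)=h\{F_t(p)\}/h(p)$ wherever $F_t(p)>0$. So $F_t$ always has a positive continuous derivative on $\{F_t>0\}$. The same definitions apply on any interval $(0,p_*)$.

\begin{lemma}\label{lem:flow}
Let $(F_t)_{t>0}$ be non-decreasing convex functions on $[0,p_*)$ with $0\le F_t(p)\le p$ and $F_{t+s}=F_t\circ F_s$. Then $(F_t)$ is the flow of a mechanism on $(0,p_*)$.
\end{lemma}

\begin{proof}
A convex function that lies below the identity and has an interior fixed point is the identity. As $t\downarrow0$, $F_t$ increases to a convex continuous limit $F_{0+}$, locally uniformly by Dini's theorem. Hence $F_{0+}\circ F_{0+}=F_{0+}$. Either $F_{0+}\equiv0$, which is the case $h\equiv-\infty$, or $F_{0+}$ has an interior fixed point and is the identity.

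In the second case each orbit $t\mapsto F_t(p)$ is continuous and monotone, so it is differentiable almost everywhere. Therefore the convex functions $\{F_s(p)-p\}/s$ have a finite limit, as $s\downarrow0$, on a dense set of $p$. They then converge on all of $(0,p_*)$ to a convex $h\le0$ (Rockafellar, 1970, Theorem~10.8). While it is positive, an orbit has the continuous right derivative $h\{F_t(p)\}$, so it solves \eqref{eq:flow}. The solution is unique because $h$ is locally Lipschitz.
\end{proof}

The next lemma is a form of the time-rescaling argument behind the thermodynamic uncertainty relation (Barato and Seifert, 2015; Gingrich et al., 2016). See Sa\u{g}lam (2018) and Conforti and Tamanini (2021) for related convexity properties. We use it only as a tool.

\begin{lemma}\label{lem:time}
Let $X$ be reversible. Let $f,f^*\ge0$ be bounded unit vectors in $L^2(\pi)$ for which $U(t)=-\log\langle f,P_tf^*\rangle$ is finite for all $t>0$. Then $tU(t)$ is a concave function of $t^2$.
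\end{lemma}

\begin{proof}
Concavity passes to pointwise limits. So we may assume that $f,f^*$ are bounded away from zero, and replace $P_t$ by $e^{tL}$ with $L=(P_\eps-I)/\eps$, which converges strongly to $P_t$. The jump measure $J(dx,dy)=\eps^{-1}\pi(dx)P_\eps(x,dy)$ of $L$ is finite and symmetric.

Fix $t$ and write $\nabla\chi(x,y)=\chi(y)-\chi(x)$. For $0\le s\le t$ put
\[
\rho_s=e^{U(t)}(P_sf)(P_{t-s}f^*),\quad v_s=\tfrac12\nabla\log\rho_s,\quad V_s=\tfrac12\nabla\log\frac{P_{t-s}f^*}{P_sf},\quad J_s=\{\rho_s(x)\rho_s(y)\}^{1/2}J .
\]
Each $\rho_s$ is a probability density. By symmetry of $J$, for bounded $\chi$,
\[
\int\chi\,\partial_s\rho_s\,d\pi=\int\nabla\chi\,\sinh V_s\,dJ_s,\qquad
\int e^{-\chi}(Le^{\chi})\rho_s\,d\pi=\int\{\cosh(\nabla\chi-v_s)-\cosh v_s\}\,dJ_s .
\]
Given $T>0$, let $c=t/T$, $\chi_\tau=\log P_{T-\tau}f^*-\frac12\log\rho_{c\tau}$ and $w=\nabla\chi_\tau$. With $s=c\tau$,
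\begin{align*}
\frac{d}{d\tau}\int\chi_\tau\rho_{c\tau}\,d\pi&=\int(\cosh v_s-\cosh w+cw\sinh V_s)\,dJ_s\\
&\le\int\Big(\cosh v_s-\cosh V_s+\frac{1+c^2}{2}V_s\sinh V_s\Big)dJ_s .
\end{align*}
Here we used $\cosh w\ge\cosh V+(w^2-V^2)\sinh V/(2V)$, which holds because $\cosh$ is convex in the square of its argument, and $2cwV-w^2\le c^2V^2$. Jensen's inequality gives $U(T)\le-\int\chi_0\rho_0\,d\pi+\frac12\int\rho_0\log(\rho_0/f^2)\,d\pi$. Integrating over $\tau\in[0,T]$, we obtain
\[
U(T)\le C_0+C_1T/t+C_2(T/t+t/T),
\]
where $C_1,C_2$ do not depend on $T$ and
\[
2C_0=\int\rho_0\log(\rho_0/f^2)\,d\pi+\int\rho_t\log(\rho_t/f^{*2})\,d\pi\ge0 .
\]
When $T=t$ we have $c=1$ and $w=V_s$, and every inequality is an equality. After multiplication by $T$, the bound is concave in $T^2$. Hence $TU(T)$ is an infimum of concave functions of $T^2$.
\end{proof}

\subsection{Diffusions}

By a \emph{diffusion} we mean a regular one-dimensional diffusion with speed measure $\pi$, continuous strictly increasing scale function $S$ with $S(\infty)=\infty$, and generator $L=(d/d\pi)(d/dS)$. The origin is inaccessible or instantaneously reflecting. Every stationary regular diffusion with a continuous marginal distribution and an inaccessible upper endpoint takes this form in exponential margins. Diffusions are reversible, and they are monotone because two paths cannot cross without meeting. For the standard facts below see It\^o and McKean (1965) and Kotani and Watanabe (1982).

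Let $T_y$ be the hitting time of $y$, and let $L^y$ be the generator on $(y,\infty)$ of the process killed at $T_y$. The bottom of the spectrum of $-L^y$ is the non-decreasing function
\[
\Lambda(y)=\inf\Big\{\int(df/dS)^2dS\Big/\int f^2d\pi:\ f=0\text{ on }(0,y]\Big\}.
\]
Suppose that $\Lambda(y)>0$. For $x\ge y$ let $\varphi(z;y,x)=\EE_xe^{zT_y}$. Then $\varphi(z;y,\cdot)=1+z(-L^y-z)^{-1}1$, which continues analytically to $z\in\mathbb C\setminus[\Lambda(y),\infty)$. The strong Markov property and the spectral theorem give, for $y\le w\le x$,
\begin{equation}\label{eq:L2}
\varphi(z;y,x)=\varphi(z;y,w)\varphi(z;w,x),\qquad
\int_y^\infty|\varphi(z;y,v)|^2\pi(dv)\le e^{-y}\sup_{s\ge\Lambda(y)}\frac{s^2}{|s-z|^2}.
\end{equation}
Let $\one_x$ be the indicator of $(x,\infty)$ and $\mu_x$ its spectral measure for $-L$, so that
\begin{equation}\label{eq:mu}
\PP(X_0>x,X_t>x)=\int e^{-zt}\mu_x(dz).
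\end{equation}
Part (i) of the next lemma is a version of the factorization of Kent (1982) and Yamazato (1990). Part (ii) will connect passage times with $\eta$.

\begin{lemma}\label{lem:spec}
Let $0<y<x$ and $\Lambda(y)>0$.
\begin{enumerate}[(i)]
\item Let $z_1<z_2<\cdots$ be the eigenvalues of $-L$ on $(y,x)$ with a Dirichlet condition at $y$ and a Neumann condition at $x$. Then $z_1\ge\Lambda(y)$ and
\[
\log\varphi(z;y,x)=-\sum_j\log(1-z/z_j)+R(z),\qquad |R(z)|\le\int_{\Lambda(y)}^\infty\frac{|z|\,ds}{s|s-z|}.
\]
\item Let $z_*<\Lambda(y)$ and $C_*=\Lambda(y)/\{\Lambda(y)-z_*\}$. On $[0,z_*]$ we have $\mu_x(dz)=\gamma(z)^2\mu_y(dz)$, where
\[
C_*^{-1}\le\frac{\gamma(z)}{e^{-(x-y)}\varphi(z;y,x)}\le C_* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extending the first eigenfunction by a constant shows that $z_1\ge\Lambda(y)$. Put $\zeta=-z$. Let $Y(\zeta)$ and $Z(\zeta)$ be the values at $y$ of the solutions of $Lf=\zeta f$ for which $(f,df/dS)$ at $x$ equals $(1,0)$ and $(0,-1)$, respectively. Let $W(\zeta)$ be the value of $-(d\varphi/dS)/\varphi$ at $x$. Then $1/\varphi=Y+WZ$.

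By Krein's theory of strings, $Y(\zeta)=\prod_j(1+\zeta/z_j)$, and $Y/Z$ and $W$ are complete Bernstein functions (Schilling et al., 2012, Chapter~15). The logarithm of a non-zero complete Bernstein function is a constant plus $\int_0^\infty\{s/(1+s^2)-1/(s+\zeta)\}\xi(s)\,ds$ with $0\le\xi\le1$ (ibid., Chapter~6). So $R=\log(Y/Z)-\log(Y/Z+W)$ has this form with $|\xi|\le1$. Since $R=\log\varphi+\log Y$ is real and analytic for $z<\Lambda(y)$, Stieltjes inversion gives $\xi=0$ almost everywhere below $\Lambda(y)$. The bound follows from $R(0)=0$.

(ii) Let $\gamma(z)=\langle\one_x,\varphi(z;y,\cdot)\rangle/\langle\one_y,\varphi(z;y,\cdot)\rangle$. The bounds follow from $\varphi\ge1$, \eqref{eq:L2} and the Cauchy--Schwarz inequality. Put $f_z=(-L^y-z)^{-1}\{\one_x-\gamma(z)\one_y\}$. By Green's identity, $df_z/dS$ at $y$ equals $\langle\one_x-\gamma(z)\one_y,\varphi(z;y,\cdot)\rangle=0$. So $f_z$, extended by zero, lies in the domain of $L$, and $(-L-z)f_z=\one_x-\gamma(z)\one_y$.

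If $\Pi_B$ is the spectral projection of $-L$ on an interval $B\ni z$ of length $\delta$, it follows that $\|\Pi_B\{\one_x-\gamma(z)\one_y\}\|\le\delta\|f_z\|$. The norms $\|f_z\|$ are bounded and $\gamma$ is continuous on $[0,z_*]$. Summing squares over a partition and letting $\delta\downarrow0$ gives $\Pi_{[0,z_*]}\one_x=\gamma(-L)\Pi_{[0,z_*]}\one_y$.
\end{proof}

For $c>0$, let $\mathcal T_c$ be the class of functions $\theta\mapsto b\theta-\int\log(1-\theta/s)N(ds)$, where $b\ge0$ and $N$ is a measure on $[c,\infty)$ with $\int s^{-1}N(ds)<\infty$. The function determines $b$ and $N$. The following closure property is standard.

\begin{lemma}\label{lem:closed}
If a sequence in $\mathcal T_c$ converges to finite limits on a subinterval of $(0,c)$, then it converges locally uniformly on $\mathbb C\setminus[c,\infty)$ to a member of $\mathcal T_c$.
\end{lemma}

\begin{proof}
Each member is the integral of the continuous kernel $-s\log(1-\theta/s)$ against the finite measure $s^{-1}N(ds)+b\delta_\infty$ on $[c,\infty]$. The kernel is at least $\theta$ for $0<\theta<c$, so the total masses are bounded. Now use weak compactness and the identity theorem.
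\end{proof}

\section{Linking representations for Markov processes}\label{sec:main}

\subsection{Different scaling orders}

\begin{theorem}\label{th:types}
Let $X$ be monotone, and suppose that $\kappa_t(x,y)$ exists for all $t,x,y>0$. This holds in particular if each pair $(X_0,X_t)$ has a limit set. Then there is a unique mechanism $h$, with flow $F_t$, such that
\begin{equation}\label{eq:kappa}
\kappa_t(x,y)=\sup_{0\le p<1}\big[x\{1-F_t(p)\}+py\big].
\end{equation}
For all $t_0<\dots<t_d$, the exponent of $(X_{t_0},\dots,X_{t_d})$ exists, is convex, and equals
\begin{equation}\label{eq:multi}
\kappa(\bm x)=\min_{\bm z\ge\bm x}\Big\{\sum_{i=1}^d\kappa_{t_i-t_{i-1}}(z_{i-1},z_i)-\sum_{i=1}^{d-1}z_i\Big\}.
\end{equation}
Moreover $\alpha(t)=e^{-rt}$, where $r=\lim_{p\downarrow0}|h(p)|/p\in[0,\infty]$.
\end{theorem}

The mechanism $h\equiv0$ gives $\kappa_t=\max(x,y)$, and $h\equiv-\infty$ gives $\kappa_t=x+y$. To see where the other cases come from, recall that a continuous-state branching process satisfies $\EE_xe^{pX_t}=e^{xF_t(p)}$ with $F_t$ a flow (Kawazu and Watanabe, 1971). Homogeneity of $\kappa_t$ forces this identity to hold asymptotically in $x$. In continuous time the resulting functions are automatically differentiable, and this allows the Legendre transform to be inverted.

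For $0\le p<1$, let $\Phi_t^-(p)$ and $\Phi^+_t(p)$ be the lower and upper limits of $x^{-1}\log\EE_xe^{pX_t}$ as $x\to\infty$. When they agree we say that $\Phi_t(p)$ exists.

\begin{lemma}\label{lem:Phi}
Let $X$ be monotone.
\begin{enumerate}[(i)]
\item The functions $\Phi_t^\pm$ are continuous and non-decreasing, $\Phi_t^+$ is convex, and $0\le\Phi_t^\pm(p)\le p$.
\item $\Phi_t(p)$ exists and equals $q$ if and only if $\EE(e^{pX_t};X_0>u)\doteq e^{-(1-q)u}$.
\item If $\Phi_s(p)$ exists, then $\Phi^\pm_{t+s}(p)=\Phi_t^\pm\{\Phi_s(p)\}$.
\item For $\eps>0$ there is $C$ such that $\PP_x(X_t>y)\le C\exp[-py+\{\Phi^+_t(p)+\eps\}x]$ for all $x,y$.
\item Suppose that $\Phi_t$ exists near $p>0$ and is differentiable at $p$. If $x,\eps>0$ and $y=x\Phi_t'(p)$, then $\PP_{ux}(|X_t-uy|<\eps u)\ge\exp[-u\{py-x\Phi_t(p)\}+o(u)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m(x)=\EE_xe^{pX_t}\ge1$ is non-decreasing. Hence
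\[
m(x)e^{-x}\le\EE(e^{pX_t};X_0>x)\le\EE(e^{pX_t};X_t>x)=e^{-(1-p)x}/(1-p).
\]
So for $x\ge1$ the convex non-decreasing functions $p\mapsto x^{-1}\log m(x)$ are uniformly Lipschitz on compact subsets of $[0,1)$, and (i) follows. In (ii), necessity follows by integration. For sufficiency, use the first inequality above together with
\[
m\{(1+\eps)u\}e^{-u}\ge\EE\{e^{pX_t};u<X_0\le(1+\eps)u\}\doteq e^{-(1-q)u},
\]
where the last step uses $q\le p<1$. For (iii), with $q=\Phi_s(p)$, apply $P_t$ to the bounds $C^{-1}e^{(q-\eps)_+x}\le\EE_xe^{pX_s}\le Ce^{(q+\eps)x}$ and use (i). Part (iv) is Markov's inequality.

Part (v) is the usual tilting argument. Under the law proportional to $e^{pX_t}d\PP_{ux}$, Markov's inequality at $p\pm\delta$ shows that $X_t/u\to y$ in probability. Undoing the tilt on a shrinking neighbourhood of $y$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:types}]
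We have
\[
\EE(e^{pX_t};X_0>u)=e^{-u}+\int_0^\infty pe^{pv}\,\PP(X_0>u,X_t>v)\,dv .
\]
The probability is monotone in $v$ and at most $e^{-\max(u,v)}$. Laplace's method and Lemma~\ref{lem:Phi}(ii) show that $\Phi_t(p)=1+\sup_y\{py-\kappa_t(1,y)\}$ exists. \emph{The rest of the proof uses only the existence of $\Phi_t$ on $[0,1)$ for all $t$.} By Lemmas~\ref{lem:flow} and \ref{lem:Phi}, $\Phi_t=F_t$ is the flow of a mechanism $h$.

\emph{Two time points.} Let $K$ be the right side of \eqref{eq:kappa}. Let $\kappa^\pm$ be the upper and lower limits of $-u^{-1}\log\PP(X_0>ux,X_t>uy)$. They are monotone and homogeneous, hence continuous on $(0,\infty)^2$. Lemma~\ref{lem:Phi}(iv) gives $\kappa^-\ge K$. If $F_t\equiv0$, then monotonicity of $X$ gives $\kappa^+\le x+y=K$. Otherwise let $(p_0,1)$ be the interval on which $F_t>0$. For $p$ in this interval, Lemma~\ref{lem:Phi}(v) gives
\begin{equation}\label{eq:ray}
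\kappa^+(x,y)\le x\{1-F_t(p)\}+py\qquad\text{when }y=xF_t'(p).
\end{equation}
Since $F_t'$ is continuous, these ratios $y/x$ fill an interval. If $y/x$ lies below it, put $x'=y/F_t'(p)<x$. Forward monotonicity and \eqref{eq:ray} give
\[
\kappa^+(x,y)\le x-x'+\kappa^+(x',y)\le x+py,
\]
and we let $p\downarrow p_0$. If $y/x$ lies above it, put $y'=xF_t'(p)<y$. Backward monotonicity gives
\[
\kappa^+(x,y)\le y-y'+\kappa^+(x,y')\le y+x\{1-F_t(p)\},
\]
and we let $p\uparrow1$. In each case $\kappa^+\le K$, which proves \eqref{eq:kappa}. The flow of a mechanism is convex in $p$, so convex duality recovers $F_t$, and hence $h$, from $\kappa_t$.

\emph{Several time points.} Let $Q(\bm z)$ be the convex function minimized in \eqref{eq:multi}. It satisfies $Q(\bm z)\ge\max_iz_i$. Cover a large compact part of $\{\bm z\ge\bm x\}$ by small boxes, and apply the Markov property and Lemma~\ref{lem:Phi}(iv) on each. The remaining region is negligible because the margins are exponential. This bounds the joint survivor probability above by $\exp\{-u\min Q+o(u)\}$.

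For the lower bound, suppose first that $\kappa_t(x+\delta,y)>\kappa_t(x,y)$. Then $\PP\{ux<X_0\le u(x+\delta),X_t>uy\}\doteq e^{-u\kappa_t(x,y)}$, so by monotonicity
\begin{equation}\label{eq:cond}
\inf_{v\ge u(x+\delta)}\PP_v(X_t>uy)\ge\exp[-u\{\kappa_t(x,y)-x\}+o(u)].
\end{equation}
Choose a minimizer $\bm z$ with the largest coordinate sum. The strict inequality just assumed holds at $(z_{i-1},z_i)$, with $t=t_i-t_{i-1}$, for every $i$ and every $\delta>0$. Otherwise raising $z_{i-1}$ by $\delta$ would not increase $Q$, because each $\kappa_t$ is $1$-Lipschitz in its second argument. Now take $\delta_0>0$ small, and successively take $\delta_i>0$ so small that \eqref{eq:cond} applies with $(x,y,\delta)=(z_{i-1},z_i+\delta_i,\delta_{i-1})$. By the Markov property, the event $\{X_{t_i}>u(z_i+\delta_i)\text{ for all }i\}$ has exponent at most $Q(\bm z)+\sum_i\delta_i$. This proves \eqref{eq:multi}, and partial minimization preserves convexity.

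\emph{The slope.} By \eqref{eq:kappa}, $\kappa_t(1,y)=1$ if and only if $y\le F_t'(0+)$. When $F_t(p)>0$ we have $F_t(p)/p=\exp\int_0^th\{F_s(p)\}/F_s(p)\,ds$. Hence $F_t'(0+)=e^{-rt}$.
\end{proof}

\subsection{Residual tail dependence}

For reversible processes, it is enough to assume convergence on the diagonal.

\begin{theorem}\label{th:eta}
Let $X$ be monotone and reversible, and suppose that $\eta(t)$ exists for every $t>0$.
\begin{enumerate}[(i)]
\item All joint survivor exponents exist and are given by Theorem~\ref{th:types}. The mechanism satisfies $h(p)=h(1-p)$ and $F_t(1/2)=1-1/\{2\eta(2t)\}$. It is determined by $\eta$ through
\begin{equation}\label{eq:ode}
\frac{d}{dt}\,\frac1{\eta(t)}=-h\Big\{\frac1{2\eta(t)}\Big\}\qquad\text{whenever }\eta(t)>1/2 .
\end{equation}
\item $\alpha(t)=\lim_{s\to\infty}\{2\eta(s)-1\}^{2t/s}$.
\item $h(p)\ge-rp(1-p)$ for all $p$. Consequently $\eta(t)\ge\{1+\alpha(t)^{1/2}\}/2$.
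\end{enumerate}
\end{theorem}

The idea is that $\eta$ reveals the orbit of $p=1/2$ under the flow. This orbit sweeps out $(0,1/2)$, and reversibility supplies the other half of the interval. The function $-rp(1-p)$ is the mechanism of the Ornstein--Uhlenbeck process (Section~\ref{sec:gauss}). So by \eqref{eq:kappa} and \eqref{eq:multi}, part (iii) bounds every joint survivor exponent by that of the Gaussian process with the same slopes.

\begin{proof}
(i) Write $A(t)=1/\eta(t)\in[1,2]$ and $q(t)=1-A(2t)/2$.

\emph{The point $p=1/2$.} Let $v_u(x)=e^{-x/2}\PP_x(X_t>u)$, and take norms with respect to Lebesgue measure. By reversibility,
\[
\|v_u\|_2^2=\PP(X_0>u,X_{2t}>u)\ge e^{-2u},\qquad \|v_u\|_1=\EE(e^{X_t/2};X_0>u).
\]
Monotonicity gives $v_u\ge e^{-1/2}v_u(x)$ on $[x,x+1]$. So $\|v_u\|_\infty\le e^{1/2}\|v_u\|_1$, and hence $\|v_u\|_2\le C\|v_u\|_1$. Splitting the integral at $4u$ gives $\|v_u\|_1\le2u^{1/2}\|v_u\|_2+2e^{-2u}$. Thus $\|v_u\|_1\doteq\|v_u\|_2$, and Lemma~\ref{lem:Phi}(ii) shows that $\Phi_t(1/2)=q(t)$ exists. By Lemma~\ref{lem:Phi}(iii),
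\begin{equation}\label{eq:orbit}
\Phi_t\{q(s)\}\text{ exists and equals }q(t+s).
\end{equation}

\emph{Degenerate cases.} If $q\equiv1/2$, then $\eta\equiv1$ and $\kappa_t=\max(x,y)$. If $q\equiv0$, the Cauchy--Schwarz inequality for the positive operator $P_t$ bounds $\PP(X_0>ux,X_t>uy)$ above by $e^{-u(x+y)+o(u)}$, and monotonicity gives $\kappa_t=x+y$. All claims hold in these two cases, which we now exclude.

\emph{The interval $[0,1/2]$.} By the spectral theorem, $\PP(X_0>u,X_t>u)$ is log-convex and non-increasing in $t$. So $q$ is convex, non-increasing and continuous on $(0,\infty)$. Letting $s\downarrow0$ in \eqref{eq:orbit} gives $\Phi_t^+\{q(0+)\}=q(t)=\Phi_t^+(1/2)$. Since $\Phi_t^+(p)/p$ is non-decreasing and $q(t)>0$ for some $t$, this forces $q(0+)=1/2$. Letting $s\to\infty$ shows that $q(\infty)$ is a fixed point of every $\Phi_t^+$. If it were positive, every $\Phi_t^+$ would be the identity and $q\equiv1/2$. So $q(\infty)=0$.

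By \eqref{eq:orbit}, $\Phi_t$ therefore exists on $[0,1/2]$. By Lemma~\ref{lem:flow} it is the flow of a mechanism $h$ on $(0,1/2)$, which is finite and negative. Since $q'=h(q)$ and $q$ is convex, $h$ is non-increasing. Its extension by $h(p)=h(1-p)$ is thus a mechanism on $(0,1)$. Let $F_t$ be its flow. By symmetry,
\begin{equation}\label{eq:sym}
F_t\{1-F_t(p)\}=1-p\qquad\text{whenever }F_t(p)>0 .
\end{equation}

\emph{The interval $(1/2,1)$.} Let $p<1/2$ and suppose that $\bar p=F_t(p)>0$. By reversibility,
\[
\EE\{e^{(1-\bar p)X_t};X_0>u\}=\int_0^\infty e^{-\bar pv}\,\PP_v(X_t>u)\,dv .
\]
For $p'<p$ we have $F_t(p')<\bar p$, so the integral is at most $Ce^{-p'u}$ by Lemma~\ref{lem:Phi}(iv). Restricting it to $[ux,ux+1]$, where $xF_t'(p)=1+\eps$, and using Lemma~\ref{lem:Phi}(v), we see that it is at least $e^{-p(1+\eps)u+o(u)}$. Hence $\Phi_t(1-\bar p)=1-p$.

By \eqref{eq:sym}, this says that $\Phi_t=F_t$ wherever $F_t>1/2$. By continuity the same holds where $F_t=1/2$. Finally, if $F_s(p)=1/2$ and $t>s$, then Lemma~\ref{lem:Phi}(iii) gives $\Phi_t(p)=\Phi_{t-s}(1/2)=F_t(p)$. So $\Phi_t=F_t$ on $[0,1)$, and the proof of Theorem~\ref{th:types} applies. Equation \eqref{eq:ode} is a restatement of $q'=h(q)$.

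(ii) We have $2\eta(2s)-1=q(s)/\{1-q(s)\}$. If $q$ stays positive, then $(\log q)'=h(q)/q\to-r$. If $q$ reaches zero, then $r=\infty$. In both cases the claim follows from $\alpha(t)=e^{-rt}$.

(iii) We may assume that $0<r<\infty$. Fix $s>0$, write $\alpha=\alpha(s)$, and put $U(t)=\kappa_t(1,\alpha)-(1+\alpha)/2$. Lemma~\ref{lem:time}, applied to the normalized indicators of $(u,\infty)$ and $(\alpha u,\infty)$, shows that $tU(t)$ is concave in $t^2$. Since $\kappa_t(1,\alpha)\ge1$, we also have $U(t)\ge U(s)=(1-\alpha)/2$.

As a function of $t^2$, a supporting line of $tU(t)$ at $t=s$ therefore lies above $tU(s)$ and touches it, so it is the tangent to $tU(s)$. This gives $U(t)\le U(s)(s/t+t/s)/2$. On the other hand, \eqref{eq:kappa} gives $U(t)\ge p-F_t(p)+(1-\alpha)(1/2-p)$. For $p<1/2$, take $s=ct$ with $c=1-2p$ to obtain
\[
p-F_t(p)\le(1-e^{-rct})\frac{1-c^2}{4c}.
\]
Dividing by $t$ and letting $t\downarrow0$ yields $|h(p)|\le rp(1-p)$. Symmetry and continuity cover $p\ge1/2$. Comparing solutions of \eqref{eq:flow} gives $F_{t/2}(1/2)\ge\rho/(1+\rho)$ with $\rho=e^{-rt/2}$, that is, $\eta(t)\ge(1+\rho)/2$.
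\end{proof}

\subsection{Limit sets of diffusions}

Call $(N,\sigma)$ \emph{admissible} if $\sigma>0$ and $N$ is a non-zero measure on $[\sigma,\infty)$ with
\begin{equation}\label{eq:adm}
\int s^{-1}N(ds)<\infty,\qquad \int\log|1-v/s|\,N(ds)\ge-\tfrac12\quad\text{for all }v>0 .
\end{equation}
Put $\psi(\theta)=-\int\log(1-\theta/s)N(ds)$. On $(-\infty,\sigma)$ this function is strictly convex and increases from $-\infty$ to $\psi(\sigma-)\le1/2$. Define a convex function $h$ on all of $\mathbb R$ by
\begin{equation}\label{eq:h}
h\{\psi(\theta)\}=-\theta\quad(\theta<\sigma),\qquad h=-\sigma\text{ on }[\psi(\sigma-),1/2],\qquad h(p)=h(1-p).
\end{equation}
Then $h(0)=h(1)=0$ and $r=-h'(0)=1/\psi'(0)\in(0,\infty)$. Let $F_t$ solve \eqref{eq:flow} on $\mathbb R$, with $F_t(p)=\infty$ after blow-up. Where it is finite, $F_t$ is convex and continuously differentiable, with $F_t'(p)=\exp\int_0^th'\{F_s(p)\}ds$. Set
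\begin{equation}\label{eq:g}
g_t(x,y)=\sup_{p:\,F_t(p)<\infty}\big[x\{1-F_t(p)\}+py\big],\qquad x,y\ge0 .
\end{equation}

Since $|1-\theta/s|\ge|1-\operatorname{Re}\theta/s|$, condition \eqref{eq:adm} gives $\operatorname{Re}\psi\le1/2$ off $[\sigma,\infty)$. Harnack's inequality for $1/2-\operatorname{Re}\psi(-w^2)$ on the right half-plane then gives
\begin{equation}\label{eq:harnack}
|\psi(\theta)|=O(|\theta|^{1/2}),\qquad\theta\to-\infty .
\end{equation}
So $h$ grows at least quadratically and $F_t(-\infty)$ is finite. The curve $\{(1-F_t(p),p)\}$ is symmetric, as in \eqref{eq:sym}, and hence bounded above in both coordinates. Therefore $g_t$ is symmetric, finite, convex and lower semicontinuous on the closed quadrant. It is thus continuous there (Rockafellar, 1970, Theorem~10.2).

\begin{theorem}\label{th:diff}
For a diffusion $X$, the following are equivalent.
\begin{enumerate}[(i)]
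\item For every $t>0$, $\eta(t)$ exists and lies in $(1/2,1)$.
\item For some admissible pair, $\Lambda(u)/u\to\sigma$ and
\begin{equation}\label{eq:hit}
u^{-1}\log\EE_{ux}e^{\theta uT_{uy}}\to\int_y^x\psi(\theta/v)\,dv,\qquad 0<y<x,\quad\theta<\sigma y .
\end{equation}
\item For some admissible pair and all $t_0<\dots<t_d$, the vector $(X_{t_0},\dots,X_{t_d})$ has the convex limit set with gauge function
\begin{equation}\label{eq:gauge}
g(\bm x)=\sum_{i=1}^dg_{t_i-t_{i-1}}(x_{i-1},x_i)-\sum_{i=1}^{d-1}x_i .
\end{equation}
\end{enumerate}
The pairs in (ii) and (iii) coincide and are determined by $\eta$. The mechanism of $X$ is the restriction of \eqref{eq:h} to $(0,1)$.
\end{theorem}

Survivor functions see only the part of the boundary between $(1,\alpha(t))$ and $(\alpha(t),1)$, which corresponds to $0\le p\le1$ in \eqref{eq:g}. The rest is recovered by analytic continuation of the passage time transforms. In the language of spectral theory, $N$ is a density of states and $1/2-\operatorname{Re}\psi$ is a Lyapunov exponent. The formula for $\psi$ and condition \eqref{eq:adm} are analogues of the Thouless formula and of the non-negativity of that exponent (Thouless, 1972; Craig and Simon, 1983). The passage from hitting times to positions follows the method used for random walks in random environments (Comets et al., 2000).

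\begin{proof}
Write $\Psi_u(\theta;y,x)=u^{-1}\log\varphi(\theta u;uy,ux)$.

\medskip\noindent\emph{(i) implies (ii).} Let $h$ be the mechanism from Theorem~\ref{th:eta}, and put $A=1/\eta$ and $\sigma=|h(1/2)|$. By (i), $h$ is finite and negative, and $h(0+)=0$ because the orbit of $1/2$ never reaches zero. For $0<\theta<\sigma$, define $\psi(\theta)\in(0,1/2)$ to be the unique root of $|h|=\theta$. By \eqref{eq:ode}, $A'=|h(1-A/2)|$ decreases continuously from $\sigma$ to $0$.

\emph{Step 1: $\Lambda(u)/u\to\sigma$.} Let $V(x)=e^{x/2}$. For small $\eps$ and large $u$, we have $P_tV\le\exp[-u\{1/2-F_t(1/2)-\eps\}]V$ on $(u,\infty)$. The Schur test bounds the norm $e^{-t\Lambda(u)}$ of the killed semigroup by the same factor. Letting $\eps\downarrow0$ and then $t\downarrow0$ gives $\liminf\Lambda(u)/u\ge\sigma$.

Suppose that the upper limit exceeds $\sigma$. Then there are $\eps,\delta>0$ such that, along a sequence of $u$, the point $y=(1-\delta)u$ satisfies $\Lambda(y)\ge(\sigma+3\eps)u$. Since $\varphi$ increases in its last argument, \eqref{eq:L2} gives $\varphi\{(\sigma+2\eps)u;y,u\}^2\le Ce^{\delta u}$. By Jensen's inequality, $\varphi(z;y,u)^2\le Ce^{(1-c)\delta u}$ for $0\le z\le(\sigma+\eps)u$, where $c=\eps/(\sigma+2\eps)$. As $\mu_y$ has mass $e^{-y}$, Lemma~\ref{lem:spec}(ii) yields $\mu_u[0,(\sigma+\eps)u]\le Ce^{-u-c\delta u}$. By \eqref{eq:mu}, $A(t)\ge1+\min\{c\delta,(\sigma+\eps)t\}$. For small $t$ this contradicts $A(t)\le1+\sigma t$.

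\emph{Step 2: positive $\theta$.} Let $I(\theta)=\sup_{t>0}\{A(t)-\theta t\}$ for $0<\theta<\sigma$. The supremum is attained at the unique $t$ with $A(t)=2-2\psi(\theta)$. Hence
\[
\frac{d}{dv}\{vI(\theta/v)\}=2-2\psi(\theta/v).
\]
We know that $\int e^{-zt}\mu_{ux}(dz)\doteq e^{-uxA(t)}$ with $A$ differentiable. The tilting argument gives, for $0<\theta<\sigma x$,
\[
-u^{-1}\log\mu_{ux}\big(u(\theta-\delta),u(\theta+\delta)\big)=xI(\theta/x)+O(\delta)+o(1),
\]
with $O(\delta)$ locally uniform in $\theta$. For $0<\theta<\sigma y$, apply this at both $x$ and $y$, and compare the results by Lemma~\ref{lem:spec}(ii). Since $\Psi_u$ is increasing in $\theta$ and $I$ is continuous, letting $\delta\downarrow0$ gives
\[
\Psi_u(\theta;y,x)\to x-y-\tfrac12\{xI(\theta/x)-yI(\theta/y)\}=\int_y^x\psi(\theta/v)\,dv .
\]

\emph{Step 3: continuation.} Let $c<\sigma y$. By Step~1 and Lemma~\ref{lem:spec}(i), $\Psi_u(\cdot;y,x)$ differs from a member of $\mathcal T_c$ by $O(1/u)$, locally uniformly off $[c,\infty)$. By Lemma~\ref{lem:closed}, it converges locally uniformly off $[\sigma y,\infty)$ to some $\Psi(\cdot;y,x)\in\mathcal T_{\sigma y}$. Applying Lemma~\ref{lem:closed} to $\Psi(\cdot;1,x)/(x-1)$ as $x\downarrow1$ shows that $\psi$ extends to a member of $\mathcal T_\sigma$. The identity $\Psi(\theta;y,x)=\int_y^x\psi(\theta/v)\,dv$ then holds throughout, which gives \eqref{eq:hit}.

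For non-real $\theta$, \eqref{eq:L2} gives
\[
\int_1^\infty\exp\big[u\{2\operatorname{Re}\Psi_u(\theta;1,x)-(x-1)\}\big]dx\le C .
\]
By Fatou's lemma and continuity, $\operatorname{Re}\Psi(\theta;1,x)\le(x-1)/2$ for all $x>1$. Thus $\operatorname{Re}\psi\le1/2$ off $[\sigma,\infty)$. So \eqref{eq:harnack} holds, and the linear term of $\psi$ vanishes. Letting $\theta$ approach the real axis vertically gives \eqref{eq:adm}, by monotone convergence. Finally $N\ne0$ because $\psi>0$ on $(0,\sigma)$.

\medskip\noindent\emph{(ii) implies (i).} Let
\[
H(y)=2-y-2\int_y^1\psi(\sigma y/v)\,dv .
\]
This function is continuous on $[0,1]$, with $H(0)=2$ and $H(1)=1$. Take $0<y<y'<1$. Lemma~\ref{lem:spec}(ii) gives
\[
\mu_u[0,\sigma yu]\le Ce^{-u(2-y')}\varphi(\sigma yu;uy',u)^2 .
\]
Letting $y'\downarrow y$, we get $\mu_u[0,\sigma yu]\le e^{-uH(y)+o(u)}$.

For a lower bound, let $z=\Lambda(uy)$, which is less than $\Lambda(uy')$ for large $u$. The operators $L^{uy}$ and $L^{uy'}$ have the same essential spectrum. So $z$ is an eigenvalue of $-L^{uy}$, with a positive increasing eigenfunction $f$. Normalize it so that $f=\varphi(z;uy',\cdot)$ on $(uy',\infty)$. Then $\|f\|^2\le Ce^{-uy}$ by \eqref{eq:L2}. Passing to the killed process and keeping one term of its spectral expansion,
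\[
\PP(X_0>u,X_t>u)\ge e^{-zt}\frac{\langle\one_u,f\rangle^2}{\|f\|^2}\ge C^{-1}e^{-zt-u(2-y)}\varphi(z;uy',u)^2 .
\]
Let $y'\downarrow y$ here, and use the upper bound on a fine partition of $[0,\sigma u]$ in \eqref{eq:mu}. We find that $\eta(t)$ exists, with
\[
1/\eta(t)=\min_{0\le y\le1}\{\sigma yt+H(y)\}.
\]
Since $\psi<1/2$ on $(0,\sigma)$, we have $H>1$ on $[0,1)$, so $\eta(t)<1$. Since $\psi(\theta)\ge\theta/r$, we have $H(y)\le2-(2\sigma y/r)\log(1/y)$, so $\eta(t)>1/2$.

\medskip\noindent\emph{(i) and (ii) imply (iii).} By the first part of the proof, the mechanism agrees with \eqref{eq:h} on $(0,1)$. Let $\alpha=e^{-rt}$ and $c_t(x,y)=g_t(x,y)-x$. For $x>0$, the function $c_t(x,\cdot)$ is convex and vanishes only at $\alpha x$. We claim that, for $x,y>0$,
\begin{equation}\label{eq:UL}
\PP_{ux}(X_t>uy)\doteq e^{-uc_t(x,y)}\ \ (y>\alpha x),\qquad
\PP_{ux}(X_t\le uy)\doteq e^{-uc_t(x,y)}\ \ (y<\alpha x).
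\end{equation}
We have $F_t'(0)=\alpha$ and $F_t'(1)=1/\alpha$. So for $\alpha x<y<x/\alpha$ the claim follows from Lemma~\ref{lem:Phi}(iv) and (v).

Let $y<\alpha x$. As $p\to-\infty$, $F_t'(p)=h\{F_t(p)\}/h(p)\to0$. So there is $p<0$ with $y=xF_t'(p)$. Put $\theta=-yh(p)=-xh\{F_t(p)\}<0$, and let $\Psi$ be the right side of \eqref{eq:hit}. Substitute $v=-\theta/h(q)$, so that $\psi(\theta/v)=q$ and $q$ runs from $p$ to $F_t(p)$. This gives
\[
\Psi'(\theta)=\int_p^{F_t(p)}\frac{dq}{h(q)}=t,\qquad \Psi(\theta)=\int q\,dv=xF_t(p)-py+\theta t=\theta t-c_t(x,y).
\]
Markov's inequality, and tilting at parameters slightly below $\theta$, show that $\PP_{ux}(T_{uy}\le t)\doteq e^{-uc_t(x,y)}$. Monotonicity gives $\PP_v(X_s>v')\le e^{v-v'}$ for all $s$. By the strong Markov property,
\[
(1-e^{-\eps u})\,\PP_{ux}(T_{u(y-\eps)}\le t)\le\PP_{ux}(X_t\le uy)\le\PP_{ux}(T_{uy}\le t),
\]
which proves the second part of \eqref{eq:UL}.

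Let $y>x/\alpha$. By monotonicity and reversibility,
\[
\frac{\PP\{X_0>uy,\ u(x-\delta)<X_t\le ux\}}{\pi(u(x-\delta),ux)}\le\PP_{ux}(X_t>uy)\le\frac{\PP\{X_0>uy,\ X_t\le u(x+\delta)\}}{\pi(ux,u(x+\delta))}.
\]
The case just proved applies to both numerators. As $\delta\downarrow0$, the exponents of both sides tend to $y+c_t(y,x)-x=c_t(x,y)$. The case $y=x/\alpha$ follows by continuity, so \eqref{eq:UL} holds.

By monotonicity, \eqref{eq:UL} is locally uniform. Taking differences gives $\PP_{ux}(X_t\in uB)\doteq\exp\{-u\inf_Bc_t(x,\cdot)\}$ for open intervals $B$, locally uniformly in $x>0$. For starting points $v\le\delta u$, the bound $\PP_v(X_t>uy)\le\PP_{\delta u}(X_t>uy)$ supplies the matching upper estimate as $\delta\downarrow0$. The Markov property now gives the local large deviation upper bound, with rate \eqref{eq:gauge}, at every point of the closed orthant. It gives the lower bound at interior points, and hence everywhere, since $g$ is continuous. Exponential margins give exponential tightness. So the large deviation principle holds, and (iii) follows from Section~\ref{sec:rep}.

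\medskip\noindent\emph{(iii) implies (i).} The coefficient $\eta(t)$ exists by Section~\ref{sec:rep}. By convexity and symmetry,
\[
1/\eta(t)=g_t(1,1)=1+\max_{0\le p\le1}\{p-F_t(p)\}\in(1,2).
\]
Finally, the functions $g_t$ determine $h$, and $h$ on $(0,1)$ determines $\sigma$, $\psi$ and $N$. This gives uniqueness.
\end{proof}

\subsection{Conditional extremes}

Logarithmic asymptotics do not usually imply a limit law. Here they do, because the passage time transforms converge on a complex neighbourhood of the origin, a principle due to Bryc (1993). Let $M(x)=\int_1^xe^{-v}dS(v)$. This function is continuous and strictly increasing, and $\EE_xT_y=M(x)-M(y)$ for $y<x$.

\begin{theorem}\label{th:ce}
Let $X$ satisfy the conditions of Theorem~\ref{th:diff}, and write $\alpha=\alpha(t)$. Given $X_0=u$, as $u\to\infty$, we have $X_t/u\to\alpha$ in probability and
\[
u^{1/2}\{M(X_t)-M(u)+t\}\Rightarrow\mathcal N\big(0,\psi''(0)(1/\alpha-1)\big).
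\]
The function $e^{rM}$ is regularly varying with index $1$. Suppose in addition that $u^{1/2}\{M(u+wu^{1/2})-M(u)\}\to w/r$ for all $w\in\mathbb R$. Then, with $a(u)=M^{-1}\{M(u)-t\}\sim\alpha u$,
\[
\frac{X_t-a(u)}{u^{1/2}}\Rightarrow\mathcal N\big(0,r^2\psi''(0)\,\alpha(1-\alpha)\big).
\]
\end{theorem}

Thus the conditional extremes model always holds for $M(X_t)$, with a Gaussian residual whose variance is determined by $\eta$. The extra condition serves only to transfer the limit to exponential margins, where the scale exponent is $\beta=1/2$.

\begin{proof}
Convergence in probability follows from \eqref{eq:UL}. Let $x_u\to x>y>0$. By monotonicity in $x$, $\Psi_u(\theta;y,x_u)\to\Psi(\theta;y,x)$ for $0<\theta<\sigma y$. As in Step~3 above, the convergence is uniform on a disc about $0$, so all derivatives at $0$ converge. The first derivative gives $M(ux)-M(uy)\to r^{-1}\log(x/y)$, which is the regular variation. Taylor expansion at $\theta=i\omega u^{-1/2}$ gives
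\begin{equation}\label{eq:cf}
\EE_{ux_u}\exp\big[i\omega u^{1/2}\{T_{uy}-M(ux_u)+M(uy)\}\big]\to e^{-\omega^2D(x)/2},\qquad D(x)=\psi''(0)\Big(\frac1y-\frac1x\Big).
\end{equation}
Fix $y<\alpha$. Under $\PP_u$ we have $T_{uy}\to r^{-1}\log(1/y)>t$ in probability. Apply the Markov property at time $t$, and use \eqref{eq:cf} at both $u$ and $X_t$. This gives
\[
e^{-\omega^2D(1)/2}=e^{-\omega^2D(\alpha)/2}\,\EE_u\exp\big[i\omega u^{1/2}\{M(X_t)-M(u)+t\}\big]+o(1),
\]
which is the first limit law. Under the extra condition, $u^{1/2}[M\{a(u)+wu^{1/2}\}-M\{a(u)\}]\to w/(r\alpha)$, and the second follows because $M$ is increasing.
\end{proof}

\subsection{Attainable limit sets}

\begin{theorem}\label{th:real}
Every admissible pair arises from a diffusion. Hence \eqref{eq:gauge} gives a one-to-one correspondence between admissible pairs and the families of limit sets of diffusions with $1/2<\eta(t)<1$ for all $t$.
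\end{theorem}

We build the scale function from blocks with prescribed eigenvalues. Condition \eqref{eq:adm} is what allows a block with eigenvalue distribution close to $kN$ to fit into an interval of length $k$ without creating lower eigenvalues when the blocks are joined.

\begin{proof}
\emph{Step 1: blocks.} For each large integer $k$ we construct a continuous strictly increasing $S_k$ on $[0,k]$ with $S_k(0)=0$. Let $z_{k,1}<z_{k,2}<\cdots$ be the eigenvalues of $-(d/d\pi)(d/dS_k)$, with a Dirichlet condition at $0$ and a Neumann condition at $k$. We require that, as $k\to\infty$,
\begin{equation}\label{eq:block}
z_{k,1}\to\sigma,\qquad e^{-k}S_k(k)\to0,\qquad -k^{-1}\sum_j\log(1-\theta/z_{k,j})\to\psi(\theta),
\end{equation}
the last locally uniformly in $\theta<\sigma$.

By \eqref{eq:adm}, $N$ has no atoms. Put $\ell=k-k^{1/2}$ and $n=\lfloor\ell N[\sigma,k]\rfloor=O(k^2)$. Choose $\sigma=z_0<z_1<\dots<z_n\le k$ with $N[z_{j-1},z_j]=1/\ell$. These points satisfy the third limit in \eqref{eq:block}, because the integrand defining $\psi$ is monotone in $s$. Fix $i$. Compare $z_j$ with the interval $[z_{j-1},z_j]$ when $j>i$, and with $[z_j,z_{j+1}]$ when $j<i$. This gives
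\[
\sum_{j\ne i}\log|z_j-z_i|\ge\ell\int_\sigma^{z_n}\log|s-z_i|\,N(ds).
\]
Also $\sum_{j\ne i}\log z_j\le\ell\int_\sigma^{z_n}\log s\,N(ds)+\log(k/\sigma)$. Since $\log|1-z_i/s|<0$ for $s>z_n$, condition \eqref{eq:adm} shows that
\[
w_i=\prod_{j\ne i}\frac{z_j}{z_j-z_i}\qquad\text{satisfies}\qquad |w_i|\le(k/\sigma)e^{\ell/2}.
\]

We now use Stieltjes' inverse theorem for finite strings (Gantmacher and Krein, 2002, Supplement~II). Consider birth and death chains on $n+1$ states, reflected at the top state and killed from the bottom one, whose speed measure gives mass $1$ to the top. The theorem says that the eigenvalues can be any distinct positive numbers, and that the squared values at the top of the normalized eigenfunctions $f_i$ can be any positive weights with sum $1$. Take the eigenvalues $z_i$ and equal weights.

The killing time from the top has Laplace transform $\prod_jz_j/(z_j+\zeta)$, so its survivor function is $\sum_iw_ie^{-z_it}$. Comparing with the eigenfunction expansion gives $f_i(\mathrm{top})\langle1,f_i\rangle=w_i$. The total speed mass is therefore $(n+1)\sum_iw_i^2=O(k^6e^\ell)$. The total scale length equals the Green function at the top, which is $\sum_if_i(\mathrm{top})^2/z_i\le1/\sigma$. Multiply speed and scale by reciprocal constants so that the total mass is $\pi(0,k)$. The eigenvalues are unchanged, and the scale length becomes $O(k^6e^\ell)=o(e^k)$.

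Represent the states by consecutive subintervals of $(0,k)$ with the corresponding $\pi$-masses. The scale becomes a step function $\tilde S$, and the kernel $\tilde S(x\wedge y)$ on $L^2((0,k),\pi)$ has non-zero eigenvalues $1/z_i$. Approximate $\tilde S$ almost everywhere by continuous strictly increasing functions that vanish at $0$ and have the same value at $k$. The Green operators converge in Hilbert--Schmidt norm and their traces converge, so their eigenvalue sequences converge in $\ell^1$. An approximation with $\ell^1$ error below $1/k$ satisfies \eqref{eq:block}.

\emph{Step 2: joining the blocks.} Let $x_k=k(k-1)/2$. For large $k$ define
\[
dS(x_k+x)=x_k^{-1}e^{x_k}\,dS_k(x),\qquad0\le x\le k.
\]
On the remaining initial interval let $S(x)=x$, with reflection at $0$. The block $[x_k,x_{k+1}]$ has eigenvalues $x_kz_{k,j}$. Since $S_k(k)\ge1/z_{k,1}$, we have $S(\infty)=\infty$. We verify Theorem~\ref{th:diff}(ii).

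By Lemma~\ref{lem:spec}(i), $\Lambda(x_k)\le x_kz_{k,1}$. Conversely, let $f$ vanish on $(0,x_k]$, let $E_j$ be its energy $\int(df/dS)^2dS$ on block $j$, and put $E=\sum_jE_j$. Write $f=f_1+f_2$, where $f_1=f(x_j)$ on block $j$. Then
\[
\|f_2\|^2\le\sum_{j\ge k}\frac{E_j}{x_jz_{j,1}}\le\frac{\{1+o(1)\}E}{\sigma x_k}.
\]
Let $a_j=\{f(x_{j+1})-f(x_j)\}e^{-x_{j+1}/2}$. The Cauchy--Schwarz inequality gives $a_j^2\le E_je^{-j}S_j(j)/x_j$. Hence, uniformly in $f$,
\[
\|f_1\|^2=\sum_{i,j\ge k}a_ia_je^{-|x_{i+1}-x_{j+1}|/2}\le C\sum_{j\ge k}a_j^2=o(E/x_k).
\]
So $\Lambda(x_k)\sim\sigma x_k$, and by monotonicity $\Lambda(u)\sim\sigma u$.

Finally, let $\theta<\sigma y$. The interval $(uy,ux)$ meets $O(u^{1/2})$ blocks, each of length $O(u^{1/2})$. Uniformly over these blocks, Lemma~\ref{lem:spec}(i) and \eqref{eq:block} give
\[
\log\varphi(\theta u;x_k,x_{k+1})=k\{\psi(\theta u/x_k)+o(1)\}+O(1).
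\]
Summing by \eqref{eq:L2} and dividing by $u$ gives a Riemann sum for \eqref{eq:hit}. The two incomplete blocks contribute $o(1)$ by monotonicity.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Gaussian type}\label{sec:gauss}

The diffusion $dX_t=r(1-X_t)dt+(2rX_t)^{1/2}dW_t$ has exponential margins and $S'(x)=e^x/(rx)$. Its moment generating function gives $F_t(p)=\alpha p/\{1-(1-\alpha)p\}$ with $\alpha=e^{-rt}$. Hence
\[
h(p)=-rp(1-p),\qquad\sigma=r/4,\qquad\psi(\theta)=\tfrac12-(\tfrac14-\theta/r)^{1/2}.
\]
Formula \eqref{eq:g} becomes the Gaussian gauge function $\{x+y-2\rho(xy)^{1/2}\}/(1-\rho^2)$ with $\rho=e^{-rt/2}$. Equality holds in Theorem~\ref{th:eta}(iii). The variance in the last part of Theorem~\ref{th:ce} is $2\rho^2(1-\rho^2)$, as found for the Gaussian copula by Heffernan and Tawn (2004).

The same pair arises whenever $S$ is absolutely continuous with $S'(x)\sim e^x/(rx)$. Indeed, by the min--max principle, $\Lambda$ and all the eigenvalues in Lemma~\ref{lem:spec}(i) change only by factors $1+o(1)$. This covers the Ornstein--Uhlenbeck process, and any diffusion whose squared volatility in exponential margins is asymptotically $2rx$.

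\subsection{Non-Gaussian types}

For $c,\ell>0$, let $N$ be $1/\ell$ times the arcsine law on the interval with endpoints $c\{\cosh(\ell/2)\pm1\}$, and let $\sigma$ be the left endpoint. Then $\psi(\theta)=1/2-\ell^{-1}\operatorname{arccosh}\{\cosh(\ell/2)-\theta/c\}$. Its real part is at most $1/2$, so the pair is admissible, and
\[
h(p)=c\big[\cosh\{\ell(p-1/2)\}-\cosh(\ell/2)\big].
\]
This is the exponent of a linear birth and death process with steps of size $\ell$. By Theorem~\ref{th:real}, it also belongs to a process with continuous paths.

\subsection{The exact range of $(\alpha,\eta)$}

Keep the measure $N$ of Section~\ref{sec:gauss}, but take any $\sigma\in(0,r/4]$. The pair remains admissible, and $h(p)=\max\{-rp(1-p),-\sigma\}$. The slope $\alpha(t)=e^{-rt}$ does not change. The coefficient $\eta(t)$ is continuous in $\sigma$ and at least $1/(1+\sigma t)$. Combined with Theorem~\ref{th:eta}, this shows that, at a given lag and for $0<\alpha<1$, reversible monotone processes attain exactly the values
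\[
(1+\alpha^{1/2})/2\le\eta<1 .
\]
Diffusions already attain all of them.

\subsection{Without reversibility}

Let $X$ decay according to $\dot x=-rx$ and make standard exponential upward jumps at rate $r$. Its margins are exponential, and $h(p)=-rp$. With $\alpha=e^{-rt}$, the reversed transition is $x\mapsto\min\{x/\alpha,E/(1-\alpha)\}$ for an independent standard exponential $E$ (Chernick et al., 1988). So $X$ is monotone, and Theorem~\ref{th:types} gives $\kappa_t(x,y)=\max\{x,(1-\alpha)x+y\}$.

Here $\eta(t)=1/(2-\alpha)<(1+\alpha^{1/2})/2$. The reversed process has the same $\eta(t)$ but slope zero. Both the inequality and the determination of $\alpha$ by $\eta$ therefore fail without reversibility.

\subsection{Without monotonicity}

Let $X$ wait at $x$ for an exponential time of rate $x$, and then jump to an independent point with density $ye^{-y}$. This process is reversible with exponential margins. Consider the event $\{X_0>ux,X_t>uy\}$. Paths without a jump contribute the exponent $(1+t)\max(x,y)$. Paths with a jump contribute $x+y$: some jump must land above $uy$, and this cost is achieved by dropping to a bounded level and jumping up in the last $1/u$ units of time. Hence
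\[
\kappa_t(x,y)=\min\{x+y,(1+t)\max(x,y)\},
\]
which is not convex for $t<1$.

\section{Discussion}\label{sec:disc}

For reversible monotone Markov processes, the function $\eta(t)$ carries all the information in the joint survivor exponents. For diffusions with $1/2<\eta(t)<1$ it also guarantees that the limit sets exist, and it determines them together with the conditional limit law. The coefficients of Simpson et al.\ (2020) then follow from the formulas of Nolde and Wadsworth (2022). Since $\eta(t)$ is a tail index of the univariate variable $\min(X_0,X_t)$, equation \eqref{eq:ode} suggests fitting a single convex function to obtain a model that is consistent across all lags and dimensions. Theorem~\ref{th:eta}(iii) provides a check on the assumptions.

Several questions remain. Theorem~\ref{th:types} gives the necessary form of the exponents for all monotone processes, but we have identified the attainable mechanisms only for diffusions. For diffusions with $\eta\equiv1$, or with $\eta(t)=1/2$ at some finite lag, Theorem~\ref{th:eta} gives the survivor exponents, but we have not studied the full limit set. Apart from Theorem~\ref{th:ce}, the results are on the logarithmic scale and do not identify slowly varying factors. Finally, the proofs rely on continuous time and a one-dimensional state. For a chain in discrete time, the orbit of $1/2$ is a discrete set, and the argument for Theorem~\ref{th:eta} no longer applies.

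\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Balkema, A. A., Embrechts, P. and Nolde, N. (2010). Meta densities and the shape of their sample clouds. \emph{J. Multivariate Anal.} 101, 1738--1754.

Barato, A. C. and Seifert, U. (2015). Thermodynamic uncertainty relation for biomolecular processes. \emph{Phys. Rev. Lett.} 114, 158101.

Borkovec, M. and Kl\"uppelberg, C. (1998). Extremal behavior of diffusion models in finance. \emph{Extremes} 1, 47--80.

Bryc, W. (1993). A remark on the connection between the large deviation principle and the central limit theorem. \emph{Statist. Probab. Lett.} 18, 253--256.

Chernick, M. R., Daley, D. J. and Littlejohn, R. P. (1988). A time-reversibility relationship between two Markov chains with exponential stationary distributions. \emph{J. Appl. Probab.} 25, 418--422.

Comets, F., Gantert, N. and Zeitouni, O. (2000). Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118, 65--114.

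Conforti, G. and Tamanini, L. (2021). A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.} 280, 108964.

Craig, W. and Simon, B. (1983). Subharmonicity of the Lyaponov index. \emph{Duke Math. J.} 50, 551--560.

Davis, R. A. (1982). Maximum and minimum of one-dimensional diffusions. \emph{Stochastic Process. Appl.} 13, 1--9.

Davis, R. A., Mulrow, E. and Resnick, S. I. (1988). Almost sure limit sets of random samples in $\mathbb R^d$. \emph{Adv. Appl. Probab.} 20, 573--599.

de Valk, C. (2016). Approximation and estimation of very small probabilities of multivariate extreme events. \emph{Extremes} 19, 687--717.

Gantmacher, F. R. and Krein, M. G. (2002). \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea.

Gingrich, T. R., Horowitz, J. M., Perunov, N. and England, J. L. (2016). Dissipation bounds all steady-state current fluctuations. \emph{Phys. Rev. Lett.} 116, 120601.

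Heffernan, J. E. and Resnick, S. I. (2007). Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.} 17, 537--571.

Heffernan, J. E. and Tawn, J. A. (2004). A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. B} 66, 497--546.

It\^o, K. and McKean, H. P. (1965). \emph{Diffusion Processes and their Sample Paths}. Springer.

Kawazu, K. and Watanabe, S. (1971). Branching processes with immigration and related limit theorems. \emph{Theory Probab. Appl.} 16, 36--54.

Kent, J. T. (1982). The spectral decomposition of a diffusion hitting time. \emph{Ann. Probab.} 10, 207--219.

Kinoshita, K. and Resnick, S. I. (1991). Convergence of scaled random samples in $\mathbb R^d$. \emph{Ann. Probab.} 19, 1640--1663.

Kotani, S. and Watanabe, S. (1982). Krein's spectral theory of strings and generalized diffusion processes. In \emph{Functional Analysis in Markov Processes}, Lecture Notes in Math. 923, 235--259. Springer.

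Kulik, R. and Soulier, P. (2015). Heavy tailed time series with extremal independence. \emph{Extremes} 18, 273--299.

Ledford, A. W. and Tawn, J. A. (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika} 83, 169--187.

Ledford, A. W. and Tawn, J. A. (2003). Diagnostics for dependence within time series extremes. \emph{J. R. Stat. Soc. B} 65, 521--543.

Nolde, N. (2014). Geometric interpretation of the residual dependence coefficient. \emph{J. Multivariate Anal.} 123, 85--95.

Nolde, N. and Wadsworth, J. L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54, 688--717. arXiv:2012.00990.

Papastathopoulos, I., Strokorb, K., Tawn, J. A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv. Appl. Probab.} 49, 134--161.

Papastathopoulos, I. and Wadsworth, J. L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

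Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Sa\u{g}lam, M. (2018). Near log-convexity of measured heat in (discrete) time and consequences. arXiv:1808.06717.

Schilling, R. L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions}, 2nd edition. De Gruyter.

Simpson, E. S., Wadsworth, J. L. and Tawn, J. A. (2020). Determining the dependence structure of multivariate extremes. \emph{Biometrika} 107, 513--532.

Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} 29, 37--45.

Thouless, D. J. (1972). A relation between the density of states and range of localization for one dimensional random systems. \emph{J. Phys. C} 5, 77--81.

Wadsworth, J. L. and Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. \emph{J. R. Stat. Soc. B} 86, 1243--1265.

Wadsworth, J. L. and Tawn, J. A. (2013). A new representation for multivariate tail probabilities. \emph{Bernoulli} 19, 2689--2714.

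Yamazato, M. (1990). Hitting time distributions of single points for 1-dimensional generalized diffusion processes. \emph{Nagoya Math. J.} 119, 143--172.

\endgroup
\end{document}
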